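\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\noindent 2020 Mathematics Subject Classification 11M41, 11M26

\begin{center}
{\bf\large On the critical zeros of linear combinations of Hecke $L$-functions.\\ A short form of Selberg's approach.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Rezvyakova's theorem that a real linear combination of $m$ Hecke $L$-functions with complex class group characters has $\gg m^{-1}T\log T$ zeros on the critical line between heights $T$ and $2T$. The implied constant is absolute. The argument rests on one mean-value lemma, which is proved in full. It needs no Selberg sums, no density theorem and no limit theorem for $\log|L|$.
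\end{abstract}

\section{Introduction}

A.~Selberg \cite{S42} showed in 1942 that the critical line contains a positive proportion of the zeros of $\zeta(s)$. His theorem was carried over to cusp forms of level one by J.L.~Hafner \cite{Haf}, and to cusp forms with a character and of any weight $k\ge1$ by I.S.~Rezvyakova \cite{R10}.

A linear combination of $L$-functions with a common functional equation need not satisfy the Riemann hypothesis \cite{DH}. E.~Bombieri and D.~Hejhal \cite{BH} proved conditionally that almost all of its zeros are critical nevertheless, the reason being that on most short intervals one summand is far larger than the rest. Selberg \cite{S99} joined this principle to his mollifier and obtained a positive proportion unconditionally in degree one. J.~Dousselin \cite{Dou} made that result explicit, and Y.~Lamzouri \cite{Lam} has recently reached $31\%$ for two Dirichlet $L$-functions by pair correlation. In degree two, the theorem of \S2 is due to Rezvyakova \cite{R16}, who treats real characters as well in \cite{R24}.

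The proof in \cite{R16} is the closest to ours. It takes the off-diagonal part of the mollified mean square from \cite{R10}, where Jutila's circle method is used, and it bounds the diagonal part through a fourfold Selberg sum. A convexity theorem then gives a zero density estimate. This leads, by the method of Selberg and Tsang, to high moments of the difference between $\log|L|$ and a sum over primes, and finally to the dominance of one summand.

We keep Selberg's plan: sign changes are found by comparing two integrals, the mollifier is a truncation of $L^{-1/2}$, and one summand dominates. The estimates are obtained differently.
\begin{itemize}
\item The lower bound for the mollified function comes from an exact identity (\S4).
\item The off-diagonal terms are bounded by Cauchy's inequality against one Poincar\'e series. The diagonal is never evaluated. Its total mass is bounded by the triangle inequality in $L^4$, and the functional equation forces this mass to be evenly spread over the low frequencies (\S5).
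\item Dominance follows from a second use of the same mean-value lemma (\S6). Only upper bounds for the other summands are required, so zeros off the line play no part.
\end{itemize}
The theorem is deduced from these estimates in \S3.

Several devices are borrowed. Plancherel's theorem on a ray is used as in Titchmarsh's account of Selberg's theorem \cite[Ch.~X]{Tit}. Poincar\'e series were brought to shifted convolution problems by Selberg \cite{S65}, and Lemma~2 is an estimate of a familiar kind; see \cite{LY} for a related use of Weil's bound. Writing a smooth truncation as an integral of Euler products is common in sieve theory, for instance in \cite[Appendix~D]{GT}. The comparison of an $L$-function with a prime sum through a truncated exponential follows M.~Radziwi\l\l{} and K.~Soundararajan \cite{RS15,RS17}.

\section{Definitions and statement of the main result}

Let $-D<0$ be a fundamental discriminant. A character $\psi$ of the ideal class group of $\mathbb Q(\sqrt{-D})$ is called \emph{complex} if it is not real-valued. For such $\psi$ and $\Real s>1$ put
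$$
L(s)=\sum_{\mathfrak a}\frac{\psi(\mathfrak a)}{N\mathfrak a^s}=\sum_{n\ge1}\frac{r(n)}{n^s}
=\prod_p\Bigl(1-\frac{\beta_p}{p^s}\Bigr)^{-1}\Bigl(1-\frac{\beta'_p}{p^s}\Bigr)^{-1}.
$$
Here $|\beta_p|,|\beta'_p|\le1$, the $r(n)$ are real, and $|r(n)|\le\tau(n)$. If $p=\mathfrak p\bar{\mathfrak p}$ splits, then $r(p)=\psi(\mathfrak p)+\bar\psi(\mathfrak p)$. Write $e(z)=e^{2\pi iz}$ and $z=x+iy$. Apart from Mertens' estimates, we use three classical arithmetic facts.

\smallskip\noindent
\emph{Hecke's theorem} (see \cite[Ch.~12]{Iw}). The function $L(s)$ is entire and of polynomial growth in vertical strips, and
$$
\Lambda(s)=(\sqrt D/2\pi)^{s}\,\Gamma(s)L(s)=\Lambda(1-s).
$$
The series $f(z)=\sum r(n)e(nz)$ is a cusp form of weight $1$ for $\Gamma_0(D)$ with character $(\frac{-D}{\cdot})$. In particular $\Lambda(\frac12+it)$ is real and $y^{1/2}f(z)$ is bounded. By Cauchy's estimate, $y^{n+1/2}f^{(n)}(z)$ is bounded for each $n$.

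\smallskip\noindent
\emph{Landau's theorem} \cite{Lan}. The sum of $1/N\mathfrak p$ over the prime ideals of norm at most $x$ in a given class is asymptotic to $\log\log x$ divided by the class number.

\smallskip\noindent
\emph{Weil's bound} \cite[Corollary~11.12]{IK}. The Kloosterman sum
$$
\operatorname{Kl}(h;c)=\sum_{ad\equiv1\ (\mathrm{mod}\ c)}e\Bigl(\frac{h(a+d)}c\Bigr)
$$
has modulus at most $\tau(c)(h,c)^{1/2}c^{1/2}$.

\begin{theorem}
Let $L_1,\dots,L_m$ be distinct $L$-functions attached to complex class group characters of $\mathbb Q(\sqrt{-D})$, and let $F=\sum_{j=1}^m c_jL_j$ with real $c_j$, not all zero. Let $N_0(T)$ count the zeros $\frac12+it$ of $F$ with $T\le t\le 2T$. Then for $T\ge T_0(F)$
$$
N_0(T)\gg\frac1m\,T\log T,
$$
with an absolute implied constant. This holds even if only distinct zeros of odd order are counted.
\end{theorem}

By Jensen's formula, $F$ has $O(T\log T)$ non-trivial zeros at these heights, so a positive proportion of them are critical.

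We may assume that every $c_j$ is non-zero. Implied constants are absolute unless they carry a subscript. The number $T$ is large in terms of $F$, and $o(\cdot)$ refers to $T\to\infty$ with $F$ fixed. A statement holds for \emph{most} $t$ if it holds on $[T,2T]$ outside a set of measure $o(T)$. The norm of $L^2(\mathbb R)$ is written $\|\cdot\|$.

\section{Selberg's approach}

Put
$$
\ell=\log T,\qquad X=T^{1/1000},\qquad \delta=\arcsin\frac1T,\qquad H=\frac{Cm}{\ell},
$$
where the absolute constant $C\ge1$ is chosen below. No implied constant depends on $C$. For a function $G$ write
$$
\av G(t)=\frac1H\int_t^{t+H}G(u)\,du .
$$
The function $Z_j(t)=D^{-1/4}\Lambda_j(\frac12+it)e^{(\pi/2-\delta)t}$ is real. Since $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$, we have
\begin{equation}\label{Z}
|Z_j(t)|^2=\frac{e^{-2\delta t}}{1+e^{-2\pi t}}\,|L_j(\tfrac12+it)|^2 .
\end{equation}

Fix a smooth function $V$ with $0\le V\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Then $V(x)=\int_{\mathbb R}\widehat V(v)e^{-ivx}dv$, where $\widehat V$ is entire and decays faster than any power in each horizontal strip. Let $L_j(s)^{-1/2}=\sum\alpha_j(n)n^{-s}$; the Euler product shows that $|\alpha_j(n)|\le1$. The mollifier and the mollified function are
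$$
\eta_j(t)=\sum_n\frac{\alpha_j(n)}{n^{1/2+it}}\,V\Bigl(\frac{\log n}{\log X}\Bigr),\qquad Y_j=Z_j|\eta_j|^2 .
$$
We shall prove three statements.
\begin{itemize}
\item[(A)] $\|Y_j\|^2\ll T$ and $\|\av{Y_j}\|^2\ll T/(H\ell)$.
\item[(B)] There is an absolute $\kappa>0$ such that $\av{|Y_j|}(t)\ge\kappa$ on $[T,2T]$, outside a set of measure $O(T/(H\ell)^2)$.
\item[(C)] For most $t$ there is an index $j=j(t)$ such that $\av{|Z_k\eta_j^2|}(t)=o(1)$ for all $k\ne j$, uniformly in $t$.
\end{itemize}

\begin{proof}[Deduction of the theorem]
By (A), the set where $|\av{Y_j}|>\kappa/2$ has measure $O(T/(H\ell))$. Remove from $[T,2T-H]$ these $m$ sets and the exceptional sets of (B) and (C). The measure removed is $O(T/C)+o(T)$, so for a suitable absolute $C$ a set of measure at least $T/2$ remains.

Let $t$ lie in this set, let $j=j(t)$, and put $Z_F=\sum_k c_kZ_k$. Then
$$
\av{|Z_F|\,|\eta_j|^2}(t)-\bigl|\av{Z_F|\eta_j|^2}(t)\bigr|\ge|c_j|\kappa/2-o(1)>0 .
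$$
Hence $Z_F$ changes sign in $(t,t+H)$, and $F$ has a critical zero of odd order with ordinate in that interval. A given zero arises from a set of $t$ of measure at most $H$. There are therefore at least $T/(2H)=T\ell/(2Cm)$ such zeros.
\end{proof}

\section{The proof of the lower bound (B)}

Here we derive (B) from the first estimate in (A). We drop the index $j$.

The function $G(t)=L(\frac12+it)\eta(t)^2$ is entire. For $\Image t<-\frac12$ it equals an absolutely convergent series $\sum b(n)n^{-1/2-it}$, with $b(1)=1$ and $b(n)=0$ for $1<n\le\sqrt X$. Moving the line of integration to $\Image v=-\log X$ and integrating term by term, we find for every real $t$ that
$$
\int_{\mathbb R}\widehat V(v)\,G\Bigl(t+\frac{2v}{\log X}\Bigr)dv
=\sum_n\frac{b(n)}{n^{1/2+it}}\,V\Bigl(\frac{2\log n}{\log X}\Bigr)=1 .
$$
Let $T\le t\le 2T+H$. The range $|v|>T$ contributes $o(1)$, because $L$ grows polynomially and $|\eta|^2\le4X$. In the remaining range the argument of $G$ lies in $[0,3T]$, where $|G|\ll|Y|$ by \eqref{Z}. Put $J=\av{|Y|}$ and average over an interval of length $H$. For $T\le t\le2T$ this gives
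$$
1\ll\int_{\mathbb R}|\widehat V(v)|\,J\Bigl(t+\frac{2v}{\log X}\Bigr)dv\ll J(t)+M(t),
$$
where
$$
M(t)=\int_{\mathbb R}|\widehat V(v)|\,\Bigl|J\Bigl(t+\frac{2v}{\log X}\Bigr)-J(t)\Bigr|\,dv .
$$
Now $J$ is the convolution of $|Y|$ with $H^{-1}\mathbf 1_{[-H,0]}$, and a shift by $u$ changes this kernel by at most $2|u|/H$ in $L^1$. Thus $\|J(\cdot+u)-J\|\le2|u|\,\|Y\|/H$, and so
$$
\|M\|\ll\frac{\|Y\|}{H\ell}\ll\frac{\sqrt T}{H\ell}.
$$
Statement (B) follows by Chebyshev's inequality.

\section{The mean-value lemma and the proof of (A)}

For a continuous function $G$ of finitely many of the quantities $p^{-it}$, put $\E\,G=\lim_{U\to\infty}U^{-1}\int_0^UG\,dt$. By the Kronecker--Weyl theorem, this is the expectation of $G$ when the $p^{-it}$ are replaced by independent variables uniform on the unit circle. Let $E_j(t;x)$ be the product over $p\le x$ of the Euler factors of $L_j$ at $\frac12+it$, and set
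$$
\cN_j(A)=\E\,|E_j(t;T^2)A(t)|^2 .
$$

\begin{lemma}
Let $Q=T^{1/200}=X^5$. Suppose that $A(t)=\sum_\rho a_\rho\rho^{-it}$ is real-valued, that $\rho$ runs over quotients of positive integers not exceeding $Q$, and that $\sum|a_\rho|\le Q$. Then
$$
\|Z_jA\|^2\ll T\,(1+\cN_j(A)),\qquad \|\av{Z_jA}\|^2\ll\frac{T}{H\ell}\,(1+\cN_j(A)).
$$
\end{lemma}

The off-diagonal terms will be handled by the next lemma, which we prove first.

\begin{lemma}
Let $\Phi$ be a continuous $\Gamma_0(N)$-invariant function on the upper half-plane $\mathbb H$ with $|\Phi|\le1$, and put $\Phi_h(y)=\int_0^1\Phi(x+iy)e(-hx)\,dx$. For every integer $h\ne0$ and every $y_0>0$,
$$
\int_{y_0}^{2y_0}|\Phi_h(y)|\,\frac{dy}y\ll N|h|^{1/4}y_0^{1/5}.
$$
\end{lemma}

\begin{proof}
We may assume $y_0\le1$. Choose a measurable $w$, supported on $[y_0,2y_0]$, with $|w|\le1$ and $\overline w\,\Phi_h=|\Phi_h|$ there. Let $\Gamma=\Gamma_0(N)$, let $\Gamma_\infty$ be the stabilizer of $\infty$, and form the bounded function
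$$
\cP(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}w(\Image\gamma z)\,e(h\Real\gamma z).
$$
The volume of $\Gamma\backslash\mathbb H$ is $O(N^2)$. We unfold, apply Cauchy's inequality, and unfold the integral of $|\cP|^2$:
\begin{equation}\label{unfold}
\int_{y_0}^{2y_0}|\Phi_h|\,\frac{dy}{y^2}=\int_{\Gamma\backslash\mathbb H}\Phi\,\overline{\cP}\,\frac{dx\,dy}{y^2}
\ll N\Bigl(\int_{y_0}^{2y_0}|\cP_h|\,\frac{dy}{y^2}\Bigr)^{1/2}.
\end{equation}
Group the cosets with lower row $(c,d)$ by $c$ and $d \bmod c$, and use $\gamma z=a/c-1/(c(cz+d))$. This gives the usual formula
$$
\cP_h(y)=w(y)+\sum_{c>0,\ N\mid c}\operatorname{Kl}(h;c)\int_{\mathbb R}w\Bigl(\frac{y}{c^2|z|^2}\Bigr)\,e\Bigl(-hx-\frac{hx}{c^2|z|^2}\Bigr)dx .
$$
For $y_0\le y\le2y_0$ the integrand vanishes unless $c^2|z|^2\le2$, which forces $c\le2/y_0$ and $|x|\le2/c$. By Weil's bound $\operatorname{Kl}(h;c)\ll|h|^{1/2}c^{3/5}$, so $\cP_h(y)\ll|h|^{1/2}y_0^{-3/5}$. Hence \eqref{unfold} is $\ll N|h|^{1/4}y_0^{-4/5}$, and it remains to multiply by $2y_0$.
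\end{proof}

\begin{proof}[Proof of Lemma 1]
We drop the index $j$ and write $\cN=\cN(A)$.

\smallskip\noindent\emph{The Fourier transform.}
Put $b_\lambda=\sum_{\rho n=\lambda}a_\rho r(n)n^{-1/2}$ and
$$
g(z)=\sum_\rho a_\rho\Bigl(\frac\rho{\sqrt D}\Bigr)^{1/2}f\Bigl(\frac{\rho z}{\sqrt D}\Bigr)
=\sum_\lambda b_\lambda\Bigl(\frac\lambda{\sqrt D}\Bigr)^{1/2}e\Bigl(\frac{\lambda z}{\sqrt D}\Bigr),
\qquad \Psi(z)=y|g(z)|^2 .
$$
For $0<\theta\le1$ consider the ray $z_\theta(\xi)=e^{\xi+i(\pi-\theta)}$, $\xi\in\mathbb R$. As $f$ is a cusp form, $g$ decays rapidly at both ends of the ray. Its Mellin transform along the ray is therefore entire, and for $\Real s>1$ it can be computed term by term. At $s=\frac12+it$ the result is
\begin{equation}\label{mellin}
\int_{\mathbb R}e^{\xi/2}g(z_\theta(\xi))\,e^{it\xi}d\xi
=e^{-i(\pi/2-\theta)/2}\,D^{-1/4}\Lambda(\tfrac12+it)\,e^{(\pi/2-\theta)t}A(t).
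\end{equation}
The right side is a constant times a real function. Hence $|e^{\xi/2}g(z_\theta(\xi))|^2=\Psi(z_\theta(\xi))/\sin\theta$ is even in $\xi$. Fix a smooth even $\phi\ge0$ of integral $1$, supported on $[-\frac13,\frac13]$. Then
$$
S_\theta(\xi)=\int\phi(u)\,\Psi(z_\theta(\xi+u))\,du
$$
is also non-negative and even.

For $\theta=\delta$ the right side of \eqref{mellin} is $ZA$ times a constant of modulus $1$. The operation $\av\cdot$ multiplies the integrand by $(e^{iH\xi}-1)/(iH\xi)$, whose squared modulus is $\ll(1+H^2\xi^2)^{-1}$. Since $H\le1$, this majorant changes by a bounded factor when $\xi$ moves by at most $\frac13$. So Plancherel's theorem gives
\begin{equation}\label{planch}
\|ZA\|^2=2\pi T\int_{\mathbb R}S_\delta(\xi)\,d\xi,\qquad
\|\av{ZA}\|^2\ll T\int_{\mathbb R}\frac{S_\delta(\xi)}{1+H^2\xi^2}\,d\xi .
\end{equation}

\smallskip\noindent\emph{The off-diagonal terms.}
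The diagonal part of $\Psi$ and its smoothed version are
$$
\Psi_0(y)=\sum_\lambda|b_\lambda|^2\frac{\lambda y}{\sqrt D}\,e^{-4\pi\lambda y/\sqrt D},\qquad
\Delta(y)=\int\phi(u)\Psi_0(ye^u)\,du .
$$
We claim that for all real $\xi$ and $0<\theta\le1$,
\begin{equation}\label{diag}
S_\theta(\xi)=\Delta(e^\xi\sin\theta)+O_D\bigl(Q^7\theta^{1/10}e^{-7\xi/5}\bigr).
\end{equation}
Expand $|g|^2$. The pair $\rho=n_1/n_2$, $\rho'=n_3/n_4$ contributes $a_\rho\overline{a_{\rho'}}\,\Phi(z/q)$ to $\Psi(z)$, where
$$
\Phi(z)=\sqrt{\mu\nu}\;y\,f(\mu z)\overline{f(\nu z)},\qquad \mu=n_1n_4,\quad\nu=n_2n_3,\quad q=n_2n_4\sqrt D .
$$
The function $\Phi$ is invariant under $\Gamma_0(N)$ with $N=D\mu\nu\le DQ^4$. The operator $y\,\partial/\partial y$ commutes with dilations, so the bounds for $f^{(n)}$ in \S2 give $(y\,\partial/\partial y)^n\Phi\ll_D1$ for $0\le n\le3$. The same then holds for every $\Phi_h$.

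Insert the expansion $\Phi(z)=\sum_h\Phi_h(y)e(hx)$ into $S_\theta(\xi)$. The terms with $h=0$ add up to $\Delta(e^\xi\sin\theta)$. A term with $h\ne0$ is $a_\rho\overline{a_{\rho'}}$ times
$$
\int\phi(u)\,\Phi_h(Ue^u\sin\theta)\,e(-hUe^u\cos\theta)\,du,\qquad U=e^\xi/q .
$$
This integral is $\ll_D(|h|U)^{-3}$ by three integrations by parts, and it is $\ll_DN|h|^{1/4}(U\theta)^{1/5}$ by Lemma~2. The geometric mean of the two bounds is
$$
N^{1/2}|h|^{-11/8}U^{-7/5}\theta^{1/10}\ll_DQ^5|h|^{-11/8}\theta^{1/10}e^{-7\xi/5}.
$$
Summing over $h$, $\rho$ and $\rho'$ proves \eqref{diag}.

\smallskip\noindent\emph{The total mass.}
Since $S_\delta$ is even, \eqref{diag} for $\xi\ge0$ gives
$$
\int_{\mathbb R}S_\delta(\xi)\,d\xi\le2\int_{1/(2T)}^\infty\Psi_0(y)\frac{dy}y+o(1)
=\frac1{2\pi}\sum_\lambda|b_\lambda|^2e^{-2\pi\lambda/(T\sqrt D)}+o(1).
$$
We have $|b_\lambda|\le2Q$, and at most $Q^3x$ of the $\lambda$ lie below $x$. So the terms with $\lambda>T^{3/2}$ contribute $o(1)$. If $\lambda=\rho n\le T^{3/2}$ then $n\le T^2$, and therefore $b_\lambda$ is the coefficient of $\lambda^{-it}$ in $E(t;T^2)A(t)$. By Parseval's identity,
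\begin{equation}\label{mass}
\int_{\mathbb R}S_\delta(\xi)\,d\xi\ll1+\cN .
\end{equation}
With \eqref{planch}, this is the first assertion of the lemma.

\smallskip\noindent\emph{The mass is evenly spread.}
Let $0\le\xi\le\ell/20$, and choose $\theta$ with $\sin\theta=e^{\xi/2}/T$. Apply \eqref{diag} to both sides of the equality $S_\theta(\xi/2)=S_\theta(-\xi/2)$. We obtain
$$
\Delta(e^\xi/T)-\Delta(1/T)\ll_DQ^7T^{-1/10}e^{3\xi/4}\le T^{-1/40}.
$$
Using \eqref{diag} once more, now with $\theta=\delta$, we see that
$$
S_\delta(\xi)=\Delta(1/T)+O_D(T^{-1/40})\qquad\text{for }|\xi|\le\ell/20 .
$$
In view of \eqref{mass}, this forces $S_\delta(\xi)\ll(1+\cN)/\ell$ in the same range. That range thus contributes $\ll(1+\cN)/(H\ell)$ to the second integral in \eqref{planch}. By \eqref{mass}, the rest contributes $\ll(1+\cN)/(H\ell)^2$. As $H\ell\ge1$, the second assertion follows.
\end{proof}

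\begin{proof}[Proof of (A)]
Lemma~1 applies to $A=|\eta_j|^2$, so it is enough to show that $\cN_j(|\eta_j|^2)\ll1$. Termwise integration gives
$$
\eta_j(t)=\int_{\mathbb R}\widehat V(v)\,E_j\Bigl(t+\frac v{\log X};X\Bigr)^{-1/2}dv .
$$
The map $B\mapsto\cN_k(|B|^2)^{1/4}$ is a weighted $L^4$ norm. Hence, for any $k$ and any continuous function $W$ of finitely many $p^{-it}$, Minkowski's inequality gives
\begin{equation}\label{mink}
\cN_k(|\eta_jW|^2)^{1/4}\le\int_{\mathbb R}|\widehat V(v)|\,\bigl(\E|G_v|^2\bigr)^{1/4}dv,\qquad
G_v(t)=\frac{E_k(t;T^2)\,W(t)^2}{E_j(t+v/\log X;X)} .
\end{equation}
In each use of \eqref{mink} we shall have
$$
\log|G_v(t)|=\Real\sum_{p\le T^2}\Bigl(\frac{u_p}{p^{1/2+it}}+\frac{u'_p}{p^{1+2it}}\Bigr)+O(1),
$$
with $u_p,u'_p\ll1$ independent of $t$. The factor of $|G_v|^2$ belonging to $p$ then has mean $1+|u_p|^2/p+O(p^{-3/2})$. By independence,
\begin{equation}\label{euler}
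\E|G_v|^2\ll\exp\Bigl(\sum_{p\le T^2}\frac{|u_p|^2}p\Bigr).
\end{equation}

Take $k=j$ and $W=1$. Then $u_p=r_j(p)(1-p^{-iv/\log X})$ for $p\le X$, and $|u_p|\le2$ for $X<p\le T^2$. Use $|1-p^{-iv/\log X}|\le|v|\log p/\log X$ for $p\le X^{1/(2+|v|)}$ and the trivial bound for larger $p$. Mertens' estimates give
\begin{equation}\label{mertens}
\sum_{p\le X}\frac{r_j(p)^2\,|1-p^{-iv/\log X}|^2}p\le16\log(2+|v|)+O(1),
\end{equation}
and also $\sum_{X<p\le T^2}1/p\ll1$. Thus $\E|G_v|^2\ll(2+|v|)^{16}$, and the integral in \eqref{mink} is $O(1)$.
\end{proof}

\section{The distribution of prime sums and the proof of (C)}

Put
$$
K=\lfloor(\log\ell)^2\rfloor,\qquad X_0=X^{1/K},\qquad P_j(t)=\sum_{p\le X_0}\frac{r_j(p)}{p^{1/2+it}} .
$$
The index $j(t)$ will be one for which $\Real P_j(t)$ is largest. For the moment fix any $j\ne k$, and write $P=P_j-P_k$ and $d(p)=r_j(p)-r_k(p)$.

We first show that for most $t$
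\begin{equation}\label{primes}
|\Real P(t)|\ge K^{1/8},\qquad |P(t)|\le K/4,\qquad \int_t^{t+H}|P'(u)|\,du\le1 .
\end{equation}
Since $L_j\ne L_k$, the character $\psi_k$ is neither $\psi_j$ nor $\bar\psi_j$. By linear independence of characters, $\psi_j+\bar\psi_j$ and $\psi_k+\bar\psi_k$ differ on some class. So $d(p)$ is a non-zero constant on the split primes with a factor in that class, and Landau's theorem gives
$$
\sigma^2:=\frac12\sum_{p\le X_0}\frac{d(p)^2}p\asymp_D\log\ell\asymp K^{1/2}.
$$
For fixed $n$, each of $(\Real P)^n$, $|P|^2$ and $|P'|^2$ is a combination of terms $(a/b)^{it}$ with integers $a,b\le T^{o(1)}$, and its coefficients have total size at most $T^{o(1)}$. Termwise integration shows that its average over any interval of length at least $T$ differs from its mean $\E$ by $o(1)$.

Under $\E$, the function $\Real P$ is a sum of independent centred variables of size $O(p^{-1/2})$. Its variance is $\sigma^2\to\infty$, and its cumulant of order $n\ge3$ is $O_n(1)$. So the moments of $\Real P/\sigma$ on $[T,2T]$ tend to those of the standard normal law, and hence so does its distribution. As $K^{1/8}=o(\sigma)$, the first inequality in \eqref{primes} holds for most $t$. The other two follow from Chebyshev's inequality, because
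$$
\E|P|^2=2\sigma^2=o(K^2),\qquad H^2\,\E|P'|^2\ll(H\log X_0)^2=o(1).
$$

Next we approximate $e^{P/2}$ by a Dirichlet polynomial. By the residue theorem,
\begin{equation}\label{R}
R:=\sum_{n<K}\frac{(P/2)^n}{n!}=e^{P/2}-\frac1{2\pi i}\oint_{|z|=2}\frac{e^{zP/2}}{z^K(z-1)}\,dz .
\end{equation}
Apply \eqref{mink} and \eqref{euler} with $W=e^{zP/2}$. Now
$$
u_p=r_k(p)+z\,d(p)-r_j(p)p^{-iv/\log X}\quad(p\le X_0),\qquad |u_p|\le4\quad(X_0<p\le T^2).
$$
If $z=1$, the primes $p\le X_0$ are covered by \eqref{mertens}, while $\sum_{X_0<p\le T^2}1/p=\log K+O(1)$. Thus $\E|G_v|^2\ll(2+|v|)^{16}K^{16}$. If $|z|=2$, then $|u_p|\le12$ for all $p$, and $\E|G_v|^2\ll\ell^{144}$. By \eqref{R} and Minkowski's inequality,
$$
\cN_k(|\eta_jR|^2)^{1/4}\ll K^4+2^{-K}\ell^{36}\ll K^4 .
$$
The polynomial $R$ has length at most $X_0^K=X$, and the moduli of its coefficients add up to at most $\sum_{n<K}X_0^n\le X$. So Lemma~1 applies to $A=|\eta_jR|^2$ and gives $\|Z_kA\|^2\ll TK^{16}$. Averaging does not increase the $L^2$ norm. Hence, by Chebyshev's inequality, for most $t$
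\begin{equation}\label{upper}
\av{|Z_k\eta_j^2|\,|R|^2}(t)\le K^9 .
\end{equation}

Most $t$ satisfy \eqref{primes} and \eqref{upper} for all ordered pairs $j\ne k$ at once. Take such a $t$, choose $j$ with $\Real P_j(t)$ largest, and let $k\ne j$. By \eqref{primes}, throughout $[t,t+H]$ we have $\Real P\ge K^{1/8}-1$ and $|P|\le K/3$. On this interval \eqref{R} gives
$$
|Re^{-P/2}-1|\le2^{1-K}e^{K/2}\le\tfrac12,
$$
so that $|R|^2\ge\frac14e^{\Real P}\gg\exp(K^{1/8})$. It now follows from \eqref{upper} that
$$
\av{|Z_k\eta_j^2|}(t)\ll K^9\exp(-K^{1/8})=o(1).
$$
This proves (C) and completes the proof of the theorem. \qed

\end{document}
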